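\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\cH{\mathcal H}
\def\cX{\mathcal X}
\def\FF{\mathbb F}
\def\K{\mathbb K}
\def\Aut{{\rm Aut}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\PSU{{\rm PSU}}
\def\PGU{{\rm PGU}}
\def\Sz{{\rm Sz}}
\def\Ree{{\rm Ree}}

\begin{document}

\title[The automorphism group of a maximal curve]{On the automorphism group of an arbitrary maximal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove structure theorems for the automorphism groups of all $\FF_{q^2}$-maximal curves of genus $g\ge2$, whether or not they are covered by the Hermitian curve. The order of such a group divides $(q^2+1)|\PGU(3,q)|$. A non-abelian composition factor either has order dividing $12(q+1)^2$ or belongs to a short list. Finally, for every $q$, we describe the groups which exceed the Hurwitz bound $84(g-1)$.
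\end{abstract}

\maketitle

{\bf Keywords:} maximal curve, automorphism group, Hurwitz bound.

{\bf MSC 2020:} 14H37, 11G20

\section{Introduction}

Let $q$ be a power of a prime $p$. A projective, non-singular, geometrically irreducible curve $\cX$ of genus $g$ over $\FF_{q^2}$ is \emph{maximal} if it has $q^2+1+2gq$ rational points. The basic example is the Hermitian curve
$$\cH_q:\ Y^{q+1}=X^q+X,$$
on which $\PGU(3,q)$ acts. Since the work of Giulietti and Korchm\'aros \cite{GK}, it is known that $\cH_q$ does not cover every maximal curve. Further families were found in \cite{GGS,BM,Sk}.

The automorphism groups of these curves have been computed one family at a time, and the answers follow a pattern. Either the group fixes a point, or it is a cyclic central extension of a group of Lie type of rank one in characteristic $p$. Montanucci, Tizziotti and Zini \cite{MTZ} found both behaviours among the subcovers $\mathcal Y_{n,s}$ of the GGS curve, and used the second to characterize the GK curve in that family. This raises the question of which groups can act on a maximal curve at all.

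The known general results require the group to be large or the field to be special. Henn \cite{Henn} classified the curves with at least $8g^3$ automorphisms. Giulietti and Korchm\'aros \cite{GK2} for $p=2$, and Guralnick, Malmskog and Pries \cite{GMP} for groups containing $C_p\times C_p$, obtained the pattern above from the vanishing of the $p$-rank. For $q=p$, Bartoli, Montanucci and Torres \cite{BMT} proved that a maximal curve with more than $84(g-1)$ automorphisms is a quotient of $\cH_p$. For $q\ge125$, Ma and Wang \cite{MW} recently classified the maximal curves with more than $\sqrt q\,|\cX(\FF_{q^2})|$ automorphisms.

Throughout, $\cX$ is an $\FF_{q^2}$-maximal curve of genus $g\geq2$, and $\Aut(\cX)$ is its automorphism group over the algebraic closure $\K$ of $\FF_{q^2}$. Our first two results need no further hypothesis.

\begin{theorem}\label{th:1}
The order of $\Aut(\cX)$ divides
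$$q^3(q^3+1)(q^4-1)=(q^2+1)\,|\PGU(3,q)|.$$
\end{theorem}

For $q>2$, the Hermitian curve shows that this is best possible at every prime not dividing $q^2+1$.

\begin{theorem}\label{th:2}
Let $S$ be a non-abelian composition factor of a subgroup of $\Aut(\cX)$. Then at least one of the following holds.
\begin{enumerate}[\rm(a)]
\item $q\equiv-1\pmod{12}$ and $|S|$ divides $12(q+1)^2$.
\item $S$ is $\PSL(n,s)$ or $\PSU(n,s)$ with $n\le5$, a Suzuki group $\Sz(s)$, a Ree group $\Ree(s)={}^2G_2(s)$, the group $A_7$, or a sporadic group.
\end{enumerate}
\end{theorem}

For example, if $A_n$ acts faithfully on $\cX$ and $n\ge9$, then $n!$ divides $24(q+1)^2$. The third result explains the pattern down to the Hurwitz bound, for every $q$.

\begin{theorem}\label{th:3}
Let $G\le\Aut(\cX)$ with $|G|>84(g-1)$. Then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $G$ fixes a point of $\cX$.
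\item The center $Z(G)$ is cyclic of order dividing $q+1$, and for some power $r$ of $p$ the group $G/Z(G)$ is one of
$$\PSL(2,r),\quad \PGL(2,r),\quad \PSU(3,r),\quad \PGU(3,r),\quad \Sz(r),\quad \Ree(r).$$
\item $p=5$, $g=10$ and $G\cong A_7$.
\item $p\equiv1\pmod4$, the Sylow $p$-subgroups of $G$ are cyclic, and $G=AH$. Here $A$ is a normal subgroup of order prime to $2p$, and $H$ is the centralizer of an involution and has the structure in {\rm(a)} or {\rm(b)}.
\end{enumerate}
In particular $G$ has at most one non-abelian composition factor.
\end{theorem}

Case (a) occurs on the GGS curves. Case (b) occurs on the Beelen--Montanucci, GK and Skabelund curves, and case (c) on $\cH_5$.

These theorems describe the groups; they do not classify the curves. We also leave open whether (d) contains examples outside (a) and (b), and whether the factor $q^2+1$ in Theorem \ref{th:1} is needed.

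The key step is Proposition \ref{fix}: a tame automorphism whose order does not divide $q+1$ has at most four fixed points. It extends to arbitrary quotient curves a property of Kummer covers of the line found by Tafazolian and Torres \cite{TT}. We combine it with a comparison between the Hurwitz formula and the number of rational points, a device also used in \cite{BMT,MW}. Theorem \ref{th:1} needs nothing more, while the other two theorems use the classification of finite simple groups.

Section 2 collects the known results that we use. The proofs are in Section 3.

\section{Preliminary results}

\subsection{Automorphism groups of maximal curves}

Let $\Phi$ be the $\FF_{q^2}$-Frobenius map of $\cX$. A point is called rational if $\Phi$ fixes it. Since $\Phi$ acts on the Jacobian as $-q$, we have
\begin{equation}\label{count}
|\cX(\FF_{q^{2j}})|=\bigl(1-(-q)^j\bigr)^2-(-q)^j(2g-2),
\end{equation}
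and the fundamental equivalence \cite{FGT}
\begin{equation}\label{fund}
qP+\Phi(P)\sim qP'+\Phi(P')\qquad\text{for all }P,P'\in\cX .
\end{equation}

\begin{lemma}[{\cite[Theorem 3.10]{GSY}, \cite[Theorem 11.49, Lemma 11.129]{HKT}}]\label{basic}
Every automorphism of $\cX$ is defined over $\FF_{q^2}$. A point stabilizer is the semidirect product of a normal $p$-group and a cyclic group of order prime to $p$. A non-trivial $p$-subgroup of $\Aut(\cX)$ fixes exactly one point, which is rational, and acts freely on all other points.
\end{lemma}

Whenever $G\le\Aut(\cX)$ has order divisible by $p$, we use the following notation. The group $U$ is a Sylow $p$-subgroup of $G$, its fixed point is $P_0$, and
$$B=G_{P_0}=U\rtimes C,\qquad Z=C_C(U),\qquad c=|Z|,\qquad e=|C:Z|.$$
By Lemma \ref{basic}, $B$ contains the normalizer of every non-trivial subgroup of $U$. In particular $B=N_G(U)$, and the orbit of $P_0$ is the only non-tame orbit.

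We also put $M=O_{p'}(G)$ and write bars for images in $\bar G=G/M$. Then $M\cap B\le Z$, because $[M\cap B,U]\le M\cap U=1$. Moreover $\bar B$ contains the normalizer of every non-trivial subgroup of $\bar U$, by the Frattini argument.

For $1\ne u\in U$, let $i(u)$ be the largest $i$ such that $u$ lies in the $i$-th ramification group of $B/Z$ at the point of $\cX/Z$ under $P_0$. We use three standard facts; see \cite[Chapter IV]{Serre} and \cite{Schmid}.
\begin{itemize}
\item The integer $i(u)$ is prime to $p$.
\item If $u^p\ne1$, then $i(u^p)\ge(p^2-p+1)\,i(u)$.
\item If $U$ is cyclic, then $e$ divides $p-1$ and is prime to $i(u)$.
\end{itemize}

Suppose that $|G|>84(g-1)$. By \cite[Theorem 11.56]{HKT}, $p$ divides $|G|$ and $\cX/G$ is rational. Moreover $G$ has no tame short orbit, or one tame short orbit, or two tame short orbits with stabilizers of order $2$; the last case requires $p>2$. Put $m=1$ in the first case, let $m$ be the order of the tame stabilizer in the second, and put $m=\infty$ in the third. The Hurwitz genus formula becomes
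\begin{equation}\label{hur}
\chi:=\frac{2g-2}{|G|}=x-\frac1{ec|U|}-\frac1m,\qquad\text{where}\quad x=\frac1{e|U|}\sum_{1\ne u\in U}i(u).
\end{equation}
The hypothesis on $|G|$ says that $0<\chi<1/42$.

\subsection{Some results on finite groups}

The \emph{automizer order} of a subgroup $T\le S$ is $|N_S(T):C_S(T)|$. The next three lemmas are known consequences of the classification of finite simple groups.

\begin{lemma}[{see \cite[Theorem 7.6.1]{GLS}}]\label{embedded}
Let $L$ be a finite group with $O_{p'}(L)=1$ which contains $C_p\times C_p$ and has a strongly $p$-embedded subgroup. Then $L$ is almost simple, and $O^{p'}(L)$ is one of the following:
\begin{enumerate}[\rm(i)]
\item $\PSL(2,r)$, $\PSU(3,r)$, $\Sz(r)$ or $\Ree(r)$, with $r$ a power of $p$;
\item $\Sz(32)\rtimes C_5$, with $p=5$;
\item $A_{2p}$ with $p\ge5$; $\PSL(3,4)$ or $M_{11}$ with $p=3$; ${}^2F_4(2)'$, $McL$ or $Fi_{22}$ with $p=5$; or $J_4$ with $p=11$.
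\end{enumerate}
In case {\rm(iii)}, $N_L(T)/T$ is not cyclic for a Sylow $p$-subgroup $T$.
\end{lemma}

\begin{lemma}\label{cyclic}
Let $S$ be a non-abelian simple group with a non-trivial cyclic Sylow $\ell$-subgroup, $\ell$ odd, of automizer order $a\le3$. Then $S$ is listed in Theorem \ref{th:2}{\rm(b)}. If $a\le 2$ and the elements of order $\ell$ have cyclic centralizers, then $S$ is $\PSL(2,s)$, $\PSL(3,s)$, $\PSU(3,s)$, $\Sz(s)$ or $\Ree(s)$.
\end{lemma}

\begin{proof}
For $A_n$ we have $\ell\le n<2\ell$. Then $a=(\ell-1)/2$ if $n\le\ell+1$, and $a=\ell-1$ otherwise. So $a\le 3$ gives $n\le8$, and $a\le2$ gives $n\le6$. Recall that $A_8\cong\PSL(4,2)$.

A group of Lie type in characteristic $\ell$ with cyclic Sylow $\ell$-subgroups is $\PSL(2,\ell)$. In the other characteristics, $\ell$ corresponds to a cyclotomic factor occurring once in the order polynomial of $S$, and $a$ is the order of the associated relative Weyl group; see \cite{BrM} and \cite[Section 4.10]{GLS}. For $\PSL(n,s)$ and $\PSU(n,s)$ this gives $a\le n<2a$. For $\Sz(s)$ it gives $a\in\{2,4\}$, for $\Ree(s)$ it gives $a\in\{2,6\}$, and for all other types $a\ge4$.

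Among the sporadic groups, $a\le2$ occurs only for $J_1$ with $\ell=3,5$ and for $J_3$ with $\ell=5$. The centralizers are then non-cyclic of order $30$; see \cite{ATLAS}.
\end{proof}

\begin{lemma}\label{two}
Let $S$ be a non-abelian simple group whose Sylow $2$-subgroups have a cyclic subgroup of index at most $4$. Then $S$ is $\PSL(2,s)$, $\PSL(3,s)$ or $\PSU(3,s)$ with $s$ odd, or one of $\PSL(2,8)$, $\Ree(s)$, $A_7$, $M_{11}$, $J_1$.
\end{lemma}

\begin{proof}
Every $2$-subgroup of $S$ is generated by three elements. In the list of Gorenstein and Harada \cite{GH}, this leaves only the groups above and possibly $\Sz(8)$. A Sylow $2$-subgroup of $\Sz(8)$ has order $64$ and exponent $4$.
\end{proof}

\begin{lemma}\label{frob}
Let a Frobenius group with cyclic kernel $U$ and complement $\langle\sigma\rangle$ act on a group $L$ of coprime order. If $C_L(\sigma)\le C_L(U)$, then $U$ acts trivially on $L$.
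\end{lemma}

\begin{proof}
Let $V$ be an irreducible section of an invariant Sylow subgroup of $L$. If $C_V(U)=0$, then $V$ is a free $\langle\sigma\rangle$-module, so $C_V(\sigma)\ne0$. Fixed points lift under coprime action, and this contradicts the hypothesis. Hence $U$ is trivial on every such $V$, and therefore on $L$.
\end{proof}

\section{The automorphism group of a maximal curve}

\subsection{Fixed points of tame automorphisms}

\begin{proposition}\label{fix}
Let $\sigma\in\Aut(\cX)$ have order $n>1$ prime to $p$, and suppose that its set $F$ of fixed points is not empty. Then one of the following holds.
\begin{enumerate}[\rm(1)]
\item All points of $F$ are rational and $n\mid q^2-1$. If $|F|\ge3$, then $n\mid q+1$.
\item $F$ is a $\Phi$-orbit of length $2$, and $n\mid(q-1)(q^2+1)$.
\item $F$ is a $\Phi$-orbit of length $3$, and $n\mid q^2-q+1$.
\item $F$ consists of a $\Phi$-orbit of length $2$ and another of length $1$ or $2$, and $n\mid q-1$.
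\end{enumerate}
\end{proposition}

\begin{proof}
For $P\in F$, let $\zeta_P$ be the eigenvalue of $\sigma$ on the cotangent space at $P$. It is a primitive $n$-th root of unity. As $\sigma$ is defined over $\FF_{q^2}$, the set $F$ is $\Phi$-stable and $\zeta_{\Phi(P)}=\zeta_P^{q^2}$.

Take $P,P'\in F$. By \eqref{fund}, the divisor
$$D=qP+\Phi(P)-qP'-\Phi(P')$$
is the divisor of a function $f$. It is $\sigma$-invariant, so $\sigma^*f=\lambda f$ for a constant $\lambda$. Comparing leading terms at the fixed points gives
\begin{equation}\label{eigen}
\lambda=\zeta_R^{\,v_R(D)}\qquad\text{for every }R\in F.
\end{equation}
In particular, if $\lambda\ne1$ then $F$ is the support of $D$.

Suppose that all points of $F$ are rational. Then $\zeta_P^{q^2}=\zeta_P$. If $|F|\ge3$, choose $P\ne P'$. A third point gives $\lambda=1$, so $\zeta_P^{q+1}=1$. This is (1).

Suppose that some $P\in F$ has a $\Phi$-orbit of length at least $3$. With $P'=\Phi(P)$ we have $D=qP+(1-q)\Phi(P)-\Phi^2(P)$. Then $\lambda=\zeta_P^q\ne1$, so $|F|=3$. Also $\zeta_P^q=\zeta_P^{q^2(1-q)}$ by \eqref{eigen}, which gives (3).

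In the remaining case all $\Phi$-orbits in $F$ have length at most $2$, and some $P\in F$ is not rational. If $F=\{P,\Phi(P)\}$, take $P'=\Phi(P)$. Then $D=(q-1)(P-\Phi(P))$, and \eqref{eigen} gives (2). Otherwise take $P'\notin\{P,\Phi(P)\}$. Then $\lambda=\zeta_P^q=\zeta_P^{q^2}$. So $n\mid q-1$ and $\lambda\neq1$, which gives (4).
\end{proof}

\begin{lemma}\label{index}
Let $T\le\Aut(\cX)$ be an $\ell$-group, where $\ell\ne p$ is prime. Then $T$ has a cyclic subgroup which fixes a point and whose index divides $(q+1)^2$.
\end{lemma}

\begin{proof}
Let $d$ be the least length of a $T$-orbit. It divides the length of every orbit. Hence it divides $|\cX(\FF_{q^2})|$, and also $2g-2$ by the Hurwitz formula. By \eqref{count}, it divides $(q+1)^2$. The stabilizer of a point in an orbit of length $d$ is the required subgroup.
\end{proof}

\subsection{The order of $\Aut(\cX)$}

\begin{lemma}\label{good}
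Let $\ell$ be a prime dividing $q+1$, and let $T\le\Aut(\cX)$ be an $\ell$-group. If $\ell$ is odd, then $|T|$ divides $3(q+1)^2$. If $\ell=2$ and $q\equiv3\pmod4$, then $|T|$ divides $4(q+1)^2$.
\end{lemma}

\begin{proof}
Let $b$ be the number of points with non-trivial stabilizer in $T$, and let $b_j$ of them be $\FF_{q^{2j}}$-rational. The Hurwitz formula gives $2g-2\equiv-b\pmod{|T|}$. Since $T$ acts freely on the other $\FF_{q^{2j}}$-rational points, \eqref{count} yields
\begin{equation}\label{cong}
\bigl(1-(-q)^j\bigr)^2-\bigl(1-(-q)^j\bigr)\,b+(b-b_j)\equiv0\pmod{|T|}.
\end{equation}
We apply Proposition \ref{fix} to generators of the non-trivial stabilizers.

Let $\ell$ be odd. Only cases (1) and (3) can occur. In case (3) the stabilizer has order $3$, since $\gcd(q+1,q^2-q+1)$ divides $3$ and $9\nmid q^2-q+1$. So all stabilizers have order dividing $q+1$, and $|T|$ divides $(q+1)b$. Moreover $|T|$ divides $3(b-b_1)$. The claim follows from \eqref{cong} with $j=1$.

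Let $\ell=2$. Case (3) cannot occur, so $b_2=b$. All stabilizers have order dividing $q^2-1$, so $|T|$ divides $(q^2-1)b$. By \eqref{cong} with $j=2$, $|T|$ divides $(q^2-1)^2$, and hence $4(q+1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Let $T\ne1$ be a Sylow $\ell$-subgroup of $\Aut(\cX)$, and put $\Delta=(q^3+1)(q^4-1)$.

If $\ell=p$, then $|T|\le|\cX(\FF_{q^2})|-1\le q^3$, by Lemma \ref{basic} and Ihara's bound $2g\le q(q-1)$. So $|T|$ divides $q^3$.

If $\ell\nmid p(q+1)$, then $T$ is cyclic and fixes a point by Lemma \ref{index}. By Proposition \ref{fix}, $|T|$ divides $\Delta$.

If $\ell=2$ and $q\equiv1\pmod4$, the same two results show that $T$ has a subgroup of index at most $4$ and of order dividing $2(q-1)$. So $|T|$ divides $8(q-1)$, which divides $\Delta$.

The other primes are covered by Lemma \ref{good}, because
$$\Delta=(q+1)^2(q^2-q+1)(q-1)(q^2+1)$$
and $3\mid q^2-q+1$ whenever $3\mid q+1$.
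\end{proof}

\subsection{Groups of order divisible by $p$}

In this subsection $G\le\Aut(\cX)$ has order divisible by $p$. We make no assumption on its size.

We use the following consequence of Kummer theory. Let $\sigma\neq1$ have order a power of a prime $\ell\ne p$. Its fixed points correspond to the branch points of the cyclic cover $\cX/\langle\sigma^\ell\rangle\to\cX/\langle\sigma\rangle$ of degree $\ell$. So their number is never $1$, and it is even if $\ell=2$. If $\sigma$ has order $\ell$ and exactly two fixed points $P,P'$, then $\zeta_{P'}=\zeta_P^{-1}$.

\begin{lemma}\label{center}
If $|U|>2$, then $|Z|$ divides $q+1$.
\end{lemma}

\begin{proof}
Let $1\ne\sigma\in Z$ have prime power order. It fixes $P_0$ and some other point. Since $U$ centralizes $\sigma$, there are at least $1+|U|\ge4$ fixed points, and $P_0$ is rational. Only case (1) of Proposition \ref{fix} allows this.
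\end{proof}

The Frattini argument gives $G=O^{p'}(G)B$, so $G$ is generated by the conjugates of $B$. As $Z$ is central in $B$, \emph{a normal subgroup of $G$ contained in $Z$ is central in $G$}.

The next proposition is essentially contained in \cite{GK2,GMP}.

\begin{proposition}\label{ranktwo}
If $U$ contains $C_p\times C_p$, then $G$ is as in Theorem \ref{th:3}{\rm(a)} or {\rm(b)}.
\end{proposition}

\begin{proof}
Assume $G\ne B$. By coprime action, $M$ is generated by the subgroups $C_M(u)$ with $1\ne u\in U$. These lie in $B$. So $M\le Z$, and $M$ is central of order dividing $q+1$.

The subgroup $\bar B$ is strongly $p$-embedded in $\bar G$, so Lemma \ref{embedded} applies. Case (iii) is excluded because $\bar C$ is cyclic. In case (ii) we have $q\equiv1\pmod4$, contrary to Lemmas \ref{index} and \ref{two}. In case (i), $\bar G=O^{p'}(\bar G)\bar C$, and the cyclic group $\bar C$ contains and centralizes a Cartan subgroup of $O^{p'}(\bar G)$. Hence it involves no field automorphism, and $\bar G$ is one of the groups in (b). Finally $M=Z(G)$, since $Z(\bar G)=1$.
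\end{proof}

If $U$ is cyclic, then $\bar G=\bar B$ when $O_p(\bar G)\ne1$. When $O_p(\bar G)=1$, the group $\bar G$ is almost simple and its socle has order divisible by $p$.

\begin{proposition}\label{odd}
Suppose that $U$ is cyclic and that $e$ has an odd prime divisor $\ell$. Then $G$ fixes a point, or $G$ is as in Theorem \ref{th:3}{\rm(b)} with $G/Z(G)\cong\PSL(2,p)$ or $\PGL(2,p)$.
\end{proposition}

\begin{proof}
Since $\ell\mid p-1$, we have $\ell\nmid q+1$. By Lemma \ref{index}, the Sylow $\ell$-subgroups of $G$ are cyclic. Let $\sigma\in C$ have order $\ell$. By Lemma \ref{center}, $\sigma\notin Z$, so $U\langle\sigma\rangle$ is a Frobenius group.

By Proposition \ref{fix}, there are two possibilities. Either $P_0$ is the only rational fixed point of $\sigma$, or $\sigma$ has exactly two fixed points, with distinct eigenvalues $\zeta$ and $\zeta^{-1}$. In both cases $C_G(\sigma)$ fixes $P_0$, and
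\begin{equation}\label{cent}
C_G(\sigma)=C,\qquad |N_G(\langle\sigma\rangle):C|\le2 .
\end{equation}
As $\sigma\notin M$, the order of $M$ is prime to $\ell$. Also $C_M(\sigma)\le M\cap B\le Z$. By Lemma \ref{frob}, $U$ centralizes $M$. Thus $M\le Z$, and $M$ is central of order dividing $q+1$.

Assume $G\ne B$, and let $S$ be the socle of $\bar G$. The relations \eqref{cent} hold in $\bar G$ as well. If $\ell\nmid|S|$, then $\bar\sigma$ is conjugate to a field automorphism of a group of Lie type, whose centralizer is not cyclic. So $\ell$ divides $|S|$, and $\bar\sigma\in S$. It follows that $\bar U=[\bar U,\bar\sigma]\le S$, and that $S$ belongs to one of the five families in Lemma \ref{cyclic}.

If $p\mid s$, then $S=\PSL(2,p)$ because $U$ is cyclic. Suppose $p\nmid s$. The automizer order of $\bar U$ in $S$ is divisible by $\ell$. The values listed in the proof of Lemma \ref{cyclic} force $\ell=3$ and exclude $\PSL(2,s)$ and $\Sz(s)$. The groups $\Ree(s)$ have non-cyclic Sylow $3$-subgroups. This leaves $\PSL(3,s)$ with $s\equiv2\pmod 3$ and $\PSU(3,s)$ with $s\equiv1\pmod 3$.

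In these groups $C_S(\bar\sigma)$ has order $s^2-1$. By \eqref{cent}, it lies in $N_S(\bar U)$, a Frobenius group of order $3(s^2\pm s+1)$. Hence $s^2-1=3$. So $p=7$ and $S=\PSL(3,2)\cong\PSL(2,7)$. In all cases $S\cong \PSL(2,p)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $S$ be a composition factor of $G\le\Aut(\cX)$.

Let $p=2$. If $U$ is cyclic or generalized quaternion, the theorems of Burnside and Brauer--Suzuki give $G=MB$, which is solvable. So Proposition \ref{ranktwo} applies, and (b) holds. If $q\equiv1\pmod4$, then (b) follows from Lemmas \ref{index} and \ref{two}. We may therefore assume $p\equiv q\equiv3\pmod4$.

Suppose that $p$ divides $|S|$. By Propositions \ref{ranktwo} and \ref{odd}, we may assume that $U$ is cyclic and $e\le2$. Then Lemma \ref{cyclic} with $\ell=p$ gives (b).

Suppose that $|S|$ has a prime divisor $\ell\nmid p(q+1)$. By Lemma \ref{index}, a Sylow $\ell$-subgroup of $G$ is cyclic and has a fixed point. Let $\sigma$ generate it. Its automizer order is at most the number of distinct eigenvalues $\zeta_P$ of $\sigma$. By Proposition \ref{fix} this number is at most $3$, because $\zeta_{\Phi(P)}=\zeta_P$ in case (4). The bound passes to $S$, and Lemma \ref{cyclic} gives (b).

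Otherwise every prime divisor of $|S|$ divides $q+1$. By Lemma \ref{good}, $|S|$ divides $12(q+1)^2$. Unless $S$ is a Suzuki group, $3$ divides $|S|$, and (a) holds.
\end{proof}

\subsection{Groups exceeding the Hurwitz bound}

From now on $|G|>84(g-1)$. By Proposition \ref{ranktwo}, we may assume that $U$ is cyclic or generalized quaternion.

\begin{lemma}\label{num}
The prime $p$ is odd, and the following hold.
\begin{enumerate}[\rm(i)]
\item If $e\le2$, then $(|U|,e,c,m)=(5,2,2,3)$.
\item Let $e=4$, and suppose that $p=5$ or that $m$ is even or infinite. Then $|U|=5$ and $x=1/5$. Moreover $m=6$ or $(c,m)=(1,7)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{hur} and $0<\chi<1/42$. This excludes $\chi=1-1/a_1-1/a_2-1/a_3$ with $a_i\in\mathbb N\cup\{\infty\}$; we call such a value \emph{classical}.

\emph{The case $p=2$.} Put $t=\sum_{u\neq1} i(u)$. Both $c$ and $m$ are odd. We have $e=1$, or $e=3$ and $U$ is quaternion of order $8$.
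\begin{itemize}
\item Let $|U|\ge16$. Then $U$ has at least $|U|/4-1$ non-trivial squares. Each has $i(u)\geq3$, and the involution has $i(u)\ge9$. So $t\ge3|U|/2$ and $\chi\ge7/16$.
\item Let $e=3$. Then $t\ge9$. If $m\ge5$, then $\chi\ge1/3-1/5$. If $m\le3$, then $24\chi+1/c$ is an integer, so $\chi\ge1/36$.
\item Let $e=1$ and $|U|\le8$. If $|U|=2$ and $t=1$, then $\chi$ is classical. Otherwise $t>|U|$. Then $m>1$ gives $\chi\ge2/3$. For $m=1$, the number $|U|\chi+1/c$ is an integer, so $\chi\ge1/12$.
\end{itemize}
Hence $p$ is odd and $U$ is cyclic.

\emph{The case $|U|\ge p^2$ and $e\le 4$.} Counting the generators of $U$ and of $U^p$ gives $ex\ge(p-1)(1+p^{-2})$. Therefore
$$\chi\ge\frac{p-1}{e}-1+\frac{p-2}{ep^2}\ge\frac3{100},$$
which is too large. So in (i) and (ii) we have $|U|=p$ and
$$\chi=\frac{h(p-1)}{ep}-\frac1{ecp}-\frac1m,\qquad h=i(u),\quad \gcd(h,ep)=1 .$$

\emph{The case $e=1$.} If $h=1$, then $\chi$ is classical. If $h\ge2$, the positive values of $\chi$ are at least $1/6$.

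\emph{The case $e=2$.} If $h>1$, then $\chi\ge1/10$. Let $h=1$, so that $m\ge3$. For $c=1$ the value is classical, so $c\ge2$. For $p\ge7$ we get $\chi\ge5/84$. For $p=3$ the positive values of $\frac13-\frac1{6c}-\frac1m$ with $3\nmid cm$ are at least $1/24$. For $p=5$ we have $\chi=\frac25-\frac1{10c}-\frac1m$, which is at least $1/30$ unless $(c,m)=(2,3)$. This proves (i).

\emph{The case $e=4$.} If $h\ge3$, the positive values of $\chi$ are at least $1/20$. Let $h=1$, so that $m\ge5$. If $p\ge13$, then $m\ge6$ by hypothesis, and $\chi\ge\frac{11}{52}-\frac16>\frac1{42}$. So $p=5$ and $\chi=\frac15-\frac1{20c}-\frac1m$. Now $m\ge8$ gives $\chi\ge1/40$, while $m=7$ and $c\ge2$ give $\chi\ge9/280$. This proves (ii).
\end{proof}

By Proposition \ref{odd} and Lemma \ref{num}(i), only the following situation remains:
\begin{equation}\label{last}
U\text{ is cyclic},\qquad e\text{ is a power of }2,\qquad p\equiv1\ (\mathrm{mod}\ 4),\qquad 4\text{ divides }|C| .
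\end{equation}
Let $\sigma\in C$ have order $4$, and put $z=\sigma^2$. As $4\nmid q+1$, Lemma \ref{center} gives $\sigma\notin Z$.

\begin{lemma}\label{four}
Assume \eqref{last}. Then $G$ has a normal subgroup $A$ of odd order such that $M=A$ or $M=A\langle z\rangle$. Moreover
$$|N_G(\langle\sigma\rangle):C|\le2\qquad\text{and}\qquad|N_{\bar G}(\langle\bar\sigma\rangle):\bar C|\le2 .$$
\end{lemma}

\begin{proof}
The group $U$ normalizes a Sylow $2$-subgroup $T$ of $M$. By Lemma \ref{index}, $T$ is generated by three elements. Since $p$ does not divide $|{\rm GL}(3,2)|=168$, the group $U$ centralizes $T$. Thus $T\le Z$, and $T\le\langle z\rangle$ by Lemma \ref{center}. We take for $A$ the normal $2$-complement of $M$.

The automorphism $\sigma$ has an even number of fixed points, and one of them is rational. By Proposition \ref{fix} it has exactly two. This gives the first inequality. The second follows from the Frattini argument, since $|A|$ is odd and $z\in\langle\sigma\rangle$.
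\end{proof}

\begin{lemma}\label{top}
Assume \eqref{last}. Then $\bar G$ is $\bar B$, $\PSL(2,p)$ or $\PGL(2,p)$, or else Theorem \ref{th:3}{\rm(c)} holds.
\end{lemma}

\begin{proof}
Suppose that $\bar G\neq\bar B$ and that the socle $S$ of $\bar G$ is not $\PSL(2,p)$. By Lemma \ref{index}, $S$ is listed in Lemma \ref{two}. Since $U$ is cyclic, $p\nmid s$. By Burnside's transfer theorem some element of $S\cap\bar C$ acts non-trivially on $\bar U$, so $\bar U\le S$. The group $N_S(\bar U)/\bar U$ is cyclic, and the automizer order of $\bar U$ is a power of $2$.

In $\PSL(3,s)$, $\PSU(3,s)$, $\Ree(s)$ and $J_1$, the automizer order of $\bar U$ is divisible by $3$, or $N_S(\bar U)$ contains a four-group. Both are impossible. The order of $\PSL(2,8)$ has no prime divisor congruent to $1$ modulo $4$. In $M_{11}$ we have $p=5$ and $|\bar C|=4$, while $\bar C$ has a normalizer of order $16$. This contradicts Lemma \ref{four}. Two cases remain.

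\emph{The case $S=A_7$.} Here $p=5$. We have $\bar G=A_7$, because $\bar C$ would not be cyclic in $S_7$. So $e=4$ and $\bar Z=1$, and Lemma \ref{num}(ii) applies. If $m=6$, the Hurwitz formula for the action of $\bar G$ on $\cX/M$ gives
\begin{equation}\label{neg}
\frac{2g(\cX/M)-2}{|\bar G|}\le\frac15-\frac1{20}-\frac16<0 .
\end{equation}
This is impossible, since $A_6$ does not embed in $\PGL(2,\K)$ in characteristic $5$.

So $(c,m)=(1,7)$. Then $M$ has odd order, $U\langle\sigma\rangle$ is a Frobenius group, and $C_M(\sigma)=1$ by Lemma \ref{four}. Lemma \ref{frob} gives $M\le Z=1$. Finally $\chi=1/140$, so $g=10$.

\emph{The case $S=\PSL(2,s)$ with $s$ odd.} The normalizer $N_S(\bar U)$ is dihedral of order $s+\epsilon$, with $\epsilon=\pm1$. Its quotient by $\bar U$ is cyclic, so $s+\epsilon=2|U|\ge10$. Thus $\bar C\cap S=\langle w\rangle$, where $w$ is an involution inverting $\bar U$. The centralizer $C_S(w)$ has order $s-\epsilon\ge8$, so $\bar\sigma\ne w$ by Lemma \ref{four}.

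Hence $M$ has odd order and $\bar z=w$. The Sylow $2$-subgroup of $C$ therefore acts faithfully on $U$. It has order $e=2k$ with $k\ge2$, and its image in $\bar G$ meets $\PGL(2,s)$ in $\langle w\rangle$. It follows that $s=s_0^k$ for some prime power $s_0$, and that $G$ has a cyclic quotient of order $k$.

Let $k=2$. The corresponding double cover of $\cX/G$ has at least two branch points, so $m$ is even or infinite. Lemma \ref{num}(ii) gives $|U|=5$ and $m=6$, whence $s=9$. The group $\bar Z$ has odd order and centralizes $\bar U$ in ${\rm P\Gamma L}(2,9)$, so it is trivial. Now \eqref{neg} gives a contradiction, as $S\cong A_6$.

Let $k\ge4$, and let $t\ge4$ be the $2$-part of $(s_0^2-1)/2$. Since $\bar G=S\bar C$, a Sylow $2$-subgroup of $G$ has order $k^2t$. Let $y\in\bar G$ be a $2$-element which induces an automorphism of order $j$ of $\FF_s$. Then $y^j\in\PGL(2,s)$, and its invariant ${\rm tr}^2/\det$ lies in $\FF_{s^{1/j}}$. So the order of $y^j$ divides $s^{1/j}\pm1$, and $y$ has order at most $kt$.

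On the other hand, Lemma \ref{index} provides a $2$-element of order at least $k^2t/4$ with a fixed point. Hence $k=4$. This element has order at least $16>e$, so it lies in a tame stabilizer, and $m\ge16$. As $e=8$ and $p\ge17$, \eqref{hur} gives
$$\chi\ge\frac{p-2}{8p}-\frac1{16}>\frac1{42},$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
We may assume \eqref{last}, and that $\bar G$ is $\bar B$, $\PSL(2,p)$ or $\PGL(2,p)$. In each case $\bar Z=1$, so $M\cap B=Z$. Since $|A|$ is odd, Lemma \ref{four} gives $C_A(\sigma)\le Z$.

Suppose $z\notin Z$. Then $M=A$, and $U\langle\sigma\rangle$ is a Frobenius group. By Lemma \ref{frob}, $M=Z$. So $M$ is central of order dividing $q+1$, and (a) or (b) holds.

Suppose $z\in Z$, and put $H=C_G(z)$. Then $B\le H$ and $M=A\langle z\rangle$. The Frattini argument gives $G=AH$. We apply Lemma \ref{frob} to the action of $U\langle\sigma\rangle/\langle z\rangle$ on $C_A(z)$, and obtain $C_A(z)\le Z$. Thus $H\cap M=Z$ and $H/Z\cong\bar G$. If $\bar G=\bar B$, then $H=B$ fixes a point. Otherwise $Z$ is the center of $H$, and $H$ has the structure in (b). So (d) holds.
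\end{proof}

\begin{thebibliography}{99}

\bibitem{BMT} D. Bartoli, M. Montanucci and F. Torres, \emph{$\FF_{p^2}$-maximal curves with many automorphisms are Galois-covered by the Hermitian curve}, Adv. Geom. \textbf{21} (2021), 325--336.

\bibitem{BM} P. Beelen and M. Montanucci, \emph{A new family of maximal curves}, J. London Math. Soc. \textbf{98} (2018), 573--592.

\bibitem{BrM} M. Brou\'e and G. Malle, \emph{Th\'eor\`emes de Sylow g\'en\'eriques pour les groupes r\'eductifs sur les corps finis}, Math. Ann. \textbf{292} (1992), 241--262.

\bibitem{ATLAS} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{FGT} R. Fuhrmann, A. Garcia and F. Torres, \emph{On maximal curves}, J. Number Theory \textbf{67} (1997), 29--51.

\bibitem{GGS} A. Garcia, C. G\"uneri and H. Stichtenoth, \emph{A generalization of the Giulietti--Korchm\'aros maximal curve}, Adv. Geom. \textbf{10} (2010), 427--434.

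\bibitem{GK} M. Giulietti and G. Korchm\'aros, \emph{A new family of maximal curves over a finite field}, Math. Ann. \textbf{343} (2009), 229--245.

\bibitem{GK2} M. Giulietti and G. Korchm\'aros, \emph{Automorphism groups of algebraic curves with $p$-rank zero}, J. London Math. Soc. \textbf{81} (2010), 277--296.

\bibitem{GH} D. Gorenstein and K. Harada, \emph{Finite groups whose $2$-subgroups are generated by at most $4$ elements}, Mem. Amer. Math. Soc. \textbf{147} (1974).

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{GSY} B. Gunby, A. D. Smith and A. Yuan, \emph{Irreducible canonical representations in positive characteristic}, Res. Number Theory \textbf{1} (2015), Article 3.

\bibitem{GMP} R. Guralnick, B. Malmskog and R. Pries, \emph{The automorphism groups of a family of maximal curves}, J. Algebra \textbf{361} (2012).

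\bibitem{Henn} H. W. Henn, \emph{Funktionenk\"orper mit gro{\ss}er Automorphismengruppe}, J. Reine Angew. Math. \textbf{302} (1978), 96--115.

\bibitem{HKT} J. W. P. Hirschfeld, G. Korchm\'aros and F. Torres, \emph{Algebraic Curves over a Finite Field}, Princeton University Press, 2008.

\bibitem{MW} L. Ma and Y. Wang, \emph{Maximal curves of large genus or with many automorphisms}, arXiv:2612.22937 (2026).

\bibitem{MTZ} M. Montanucci, G. Tizziotti and G. Zini, \emph{On the automorphism group of a family of maximal curves not covered by the Hermitian curve}, arXiv preprint (2023).

\bibitem{Schmid} H. L. Schmid, \emph{Zur Arithmetik der zyklischen $p$-K\"orper}, J. Reine Angew. Math. \textbf{176} (1937), 161--167.

\bibitem{Serre} J.-P. Serre, \emph{Local Fields}, Graduate Texts in Mathematics \textbf{67}, Springer, 1979.

\bibitem{Sk} D. C. Skabelund, \emph{New maximal curves as ray class fields over Deligne--Lusztig curves}, Proc. Amer. Math. Soc. \textbf{146} (2018), 525--540.

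\bibitem{TT} S. Tafazolian and F. Torres, \emph{On the curve $y^n=x^m+x$ over finite fields}, J. Number Theory \textbf{145} (2014), 51--66.

\end{thebibliography}
\end{document}
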